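\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}
\title[A first-moment Rolle theorem]
{Beyond the Grace--Heawood theorem: a first-moment Rolle inequality and H\"older duality for critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a complex polynomial of degree $n\ge2$ with critical points $\zeta_1,\ldots,\zeta_{n-1}$, and suppose that $p(a)=p(c)$ with $a\ne c$. The classical complex Rolle theorem says that one of the ratios $r_j=|\zeta_j-c|/|\zeta_j-a|$ is at least one. We prove the averaged statements
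$$
\sum_{j=1}^{n-1}\max\Bigl\{r_j,\frac{3r_j}{1+2r_j}\Bigr\}\ge n-1,
\qquad
\sum_{j=1}^{n-1}r_j>n-3 .
$$
The first is sharp in every degree, and the constant $3$ in the second is best possible. We deduce a sharp lower bound for $|p(a)-p(c)|$. We also prove An's H\"older-dual conjecture, which contains the conjectures of Sendov, Borcea and Tang--Zhang, up to the factor $1-3/n$, in every degree and for all exponents. The proofs use no machine computation.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $p$ is a polynomial of degree $n\ge2$ with zeros $z_1,\ldots,z_n$ and critical points $\zeta_1,\ldots,\zeta_{n-1}$, both listed with multiplicity. Sendov asked in 1958 whether, when all $|z_i|\le1$, each zero is within distance one of a critical point. Bojanov, Rahman, and Szynal \cite{BRS85} obtained the distance $(1+|z_1\cdots z_n|)^{1/n}$, and Tao \cite{Tao22} settled all large degrees. The full conjecture was proved by Mazur \cite{Maz26}; see also Tao's exposition \cite{Tao26}.

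Attention then turned to averaged forms of the statement. For a simple zero $a$ and $1\le\lambda,\mu\le\infty$, put
\[
 S_\mu=\min_{c\in\mathbb C}\Bigl(\frac1n\sum_{i=1}^n|z_i-c|^\mu\Bigr)^{1/\mu},
 \qquad
 T_\lambda=\Bigl(\frac1{n-1}\sum_{j=1}^{n-1}\frac1{|a-\zeta_j|^\lambda}\Bigr)^{1/\lambda},
\]
with maxima for infinite exponents. Sendov's statement is $S_\infty T_\infty\ge1$. Borcea conjectured that $S_1T_\infty\ge1$ \cite{KPPSS11}, and Tang and Zhang that $S_\infty T_1\ge1$ \cite[Conjecture~1.10]{TZ25}. Zhang \cite{Zha26a} proved $S_\infty T_2\ge1$. Zhang \cite{Zha26b} and Bouthat and Fallat \cite{BF26} proved $S_2T_\infty\ge1$. An \cite{An26} improved both results to $S_2T_2\ge1$, and proposed the following common form of all these inequalities \cite[Conjecture~1.1]{An26}.

\begin{conj}[An]\label{conj:an}
If $1/\lambda+1/\mu=1$, then $S_\mu T_\lambda\ge1$ at every simple zero.
\end{conj}

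As reported in \cite[Section~1]{An26}, the two endpoint cases have now been proved by Zhang. The cases covered by these works are thus $\lambda=1,2,\infty$. The quadratic theorems in \cite{Zha26a,Zha26b,BF26,An26} all involve computer verification.

There is one consequence of $S_\mu T_\lambda\le1$ that does not depend on the exponents: for an optimal center $c$, the \emph{first} moment of the ratios
\begin{equation}\label{eq:ratios}
 r_j=\frac{|\zeta_j-c|}{|\zeta_j-a|},\qquad 1\le j\le n-1,
\end{equation}
is at most one \cite[(3.3)]{An26}. These ratios are familiar from the complex Rolle theorem of Grace, Heawood, and Szeg\H o; see \cite[Section~4.3]{RS02}. If $p(a)=p(c)$ and $a\ne c$, then each closed half-plane bounded by the perpendicular bisector of $[a,c]$ contains a critical point. In particular, $\max_jr_j\ge1$. Our main result replaces this maximum by an average of linear growth. Put
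\[
 \psi(r)=\begin{cases}\dfrac{3r}{1+2r},&0\le r\le1,\\[2mm] r,&r\ge1.\end{cases}
\]

\begin{thm}\label{thm:main}
Suppose that $a\ne c$ and $p(a)=p(c)$. Then
\begin{equation}\label{eq:main1}
 \sum_{j=1}^{n-1}\psi(r_j)\ge n-1
\end{equation}
and
\begin{equation}\label{eq:main2}
 \sum_{j=1}^{n-1}r_j>n-3,
\end{equation}
where $r_j=\psi(r_j)=+\infty$ if $\zeta_j=a$.
\end{thm}

Inequality \eqref{eq:main1} contains the bisector theorem, and equality occurs in every degree. For $n\ge3$, no value of $\psi$ on $[0,1)$ can be lowered. The constant $3$ in \eqref{eq:main2} is the smallest that works for all $n$, and no moment of order below one has a positive lower bound independent of $n$; see Proposition~\ref{prop:sharp}.

The closest earlier first-moment statement that we know concerns permanents. A diagonally dominant matrix has nonzero permanent (Brenner \cite{Bre59}; see also Barvinok \cite{Bar19}). For a rank-one perturbation of the identity, this says that $\int_0^\infty\e^{-t}\prod_j(1+tx_j)\dd t\ne0$ when $\sum_j|x_j|<1$. It is the limiting case of Theorem~\ref{thm:main} in which $n\to\infty$ and all but finitely many critical points equal $c$, and it suggested the use of identity \eqref{eq:interior} below.

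Theorem~\ref{thm:main} has a quantitative form, which is again sharp in every degree.

\begin{thm}\label{thm:value}
Let $a,c\in\mathbb C$, let $d=\min_j|a-\zeta_j|>0$, and let $0<\theta<1$. Suppose that $\sum_j\psi(r_j/\theta)\le n-1$ or that $\sum_jr_j\le(n-3)\theta$. Then
\[
 |p(c)-p(a)|\ge\frac{d\,|p'(a)|}{n}\,(1-\theta^n).
\]
\end{thm}

We now return to Conjecture~\ref{conj:an}. Let $R_1\ge\cdots\ge R_n$ be the numbers $|z_i-c|$, and let $Q_1\ge\cdots\ge Q_{n-1}$ be the numbers $|a-\zeta_j|^{-1}$.

\begin{thm}\label{thm:rearr}
For every simple zero $a$ of $p$ and every $c\in\mathbb C$,
\begin{equation}\label{eq:rearr}
 M:=\int_0^1R_{\lceil nt\rceil}\,Q_{\lceil(n-1)t\rceil}\dd t>1-\frac3n .
\end{equation}
\end{thm}

No exponent occurs in \eqref{eq:rearr}, so it applies to every dual pair of rearrangement-invariant norms. For power means it gives the following.

\begin{cor}\label{cor:holder}
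If $1/\lambda+1/\mu\le1$, then $S_\mu T_\lambda>1-3/n$ at every simple zero. The infimum of $S_\mu T_\lambda$ in degree $n$ tends to $1$ as $n\to\infty$ if $1/\lambda+1/\mu\le1$, and tends to $0$ otherwise.
\end{cor}

This falls short of Conjecture~\ref{conj:an}: we do not remove the factor $1-3/n$. For conjugate exponents with $\lambda=1,2,\infty$, the exact theorems quoted above are stronger than Corollary~\ref{cor:holder}. For the remaining conjugate exponents, we know of no published lower bound that tends to one.

\medskip
\noindent\textbf{Sketch of the proof.}
The equation $p(a)=p(c)$ says that the multiaffine polynomial
\[
 \Lambda(b)=\int_0^1\prod_{j=1}^{n-1}(1-t+tb_j)\dd t
\]
vanishes at $b_j=(\zeta_j-c)/(\zeta_j-a)$. This is the integral in the origin identity of \cite{Tao26,Zha26a}. In place of estimating the integrand, we minimize the left-hand side of \eqref{eq:main1} or \eqref{eq:main2} on the hypersurface $\Lambda=0$. One integration by parts expresses the largest coordinate of a minimizer through the restrictions of $\Lambda$ to pairs of variables. Minimality confines the contribution of each pair to an explicit disk centered on the real axis. Comparing two disks then gives a scalar alternative, from which both inequalities follow.

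Theorem~\ref{thm:value} is obtained by moving $a$ to a nearby point where $p$ takes the value $p(c)$. For Theorem~\ref{thm:rearr}, the absence of zeros of $\Lambda$ in an $\ell^1$ ball gives a lower bound for $|\Lambda|$, and the zeros of $p$ give an incompatible upper bound.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} fixes the coordinates, and Section~\ref{sec:identities} gives two identities for $\Lambda$. Section~\ref{sec:extremal} analyzes a minimizer, and Section~\ref{sec:scalar} proves Theorem~\ref{thm:main}. The quantitative consequences are derived in Section~\ref{sec:quantitative}. Section~\ref{sec:sharp} contains the extremal examples.

\section{Reduction and notation}\label{sec:notation}

Write $m=n-1$. If $p'(a)=0$, then Theorem~\ref{thm:main} is trivial, and in the other theorems $p'(a)\ne0$ by hypothesis. We therefore assume $p'(a)\ne0$ and put
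\[
 b_j=\frac{\zeta_j-c}{\zeta_j-a},\qquad 1\le j\le m,
\]
so that $r_j=|b_j|$. Since $p'(a+t(c-a))=p'(a)\prod_j(1-t+tb_j)$, integration gives
\begin{equation}\label{eq:origin}
 \frac{p(c)-p(a)}{c-a}=p'(a)\Lambda(b),
\end{equation}
where the quotient means $p'(a)$ if $c=a$. Conversely, fix $a\ne c$. Every $b\in(\mathbb C\setminus\{1\})^m$ then arises from a polynomial of degree $n$, namely one with critical points $\zeta_j=(c-ab_j)/(1-b_j)$.

\medskip
\noindent\textbf{Notation.}
The following quantities are defined for all $b\in\mathbb C^m$.
\begin{itemize}
\item $r_j:=|b_j|$ and $\ell_j(t):=1-t+tb_j$.
\item $A_j:=\int_0^1(1-t)\prod_{i\ne j}\ell_i\dd t$ and $D_j:=\int_0^1t\prod_{i\ne j}\ell_i\dd t$. Neither depends on $b_j$, and $\Lambda=A_j+b_jD_j$.
\item For $k\ge2$,
\[
 \beta_k:=\int_0^1t(1-t)\prod_{i\ne1,k}\ell_i\dd t,\qquad
 \gamma_k:=\int_0^1t^2\prod_{i\ne1,k}\ell_i\dd t.
\]
\end{itemize}
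Expanding one factor gives
\begin{equation}\label{eq:pair}
 D_1=\beta_k+\gamma_kb_k,\qquad D_k=\beta_k+\gamma_kb_1 .
\end{equation}

\section{Integral identities and preliminary estimates}\label{sec:identities}

\begin{lem}[Integral identities]\label{lem:identities}
For every $b\in\mathbb C^m$,
\begin{align}
 A_1-D_1&=\sum_{k=2}^m(1-b_k)\beta_k,\label{eq:interior}\\
 1&=\Lambda+\sum_{j=1}^m(1-b_j)A_j.\label{eq:boundary}
\end{align}
\end{lem}

\begin{proof}
Note that $\ell_j'=b_j-1$. For \eqref{eq:interior}, integrate the derivative of $t(1-t)\prod_{k\ge2}\ell_k$ over $[0,1]$. For \eqref{eq:boundary}, do the same with $(1-t)\prod_j\ell_j$.
\end{proof}

We use the Grace--Walsh--Szeg\H o theorem in the following form \cite[Section~3.4]{RS02}. If $f$ is symmetric and affine in each variable, and all its arguments lie in an open or closed disk, then its value equals $f(z,\ldots,z)$ for some $z$ in that disk. The next lemma is the classical bisector theorem together with its boundary case.

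\begin{lem}[The unit polydisk]\label{lem:polydisk}
If $\Lambda(b)=0$ and all $r_j\le1$, then all $r_j=1$.
\end{lem}

\begin{proof}
When all variables equal $z$, the beta integral gives
\begin{equation}\label{eq:diagonal}
 \Lambda=\frac1n\sum_{i=0}^mz^i,\qquad
 A_j=\sum_{i=0}^{m-1}\frac{m-i}{mn}z^i,\qquad
 D_j=\sum_{i=0}^{m-1}\frac{i+1}{mn}z^i .
\end{equation}
The first polynomial has no zero in $|z|<1$, so $\Lambda$ has no zero in the open unit polydisk. Hence $|D_j|\le|A_j|$ there, and by continuity on its closure. The second polynomial has no zero in $|z|\le1$, because it is positive at $z=1$ and
\[
 (1-z)\sum_{i=0}^{m-1}(m-i)z^i=m-(z+\cdots+z^m).
\]
Thus $A_j\ne0$ on the closed polydisk. The lemma follows from $|\Lambda|\ge(1-r_j)|A_j|$.
\end{proof}

\section{The extremal configuration}\label{sec:extremal}

Let $\varphi$ be either $\psi$ or the identity function on $[0,\infty)$. The set $\{\Lambda=0\}$ is closed and contains $(-m,0,\ldots,0)$. Therefore the cost $\sum_j\varphi(r_j)$ attains a minimum on this set, and a minimizer satisfies
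\begin{equation}\label{eq:budget}
 \sum_{j=1}^m\varphi(r_j)\le m.
\end{equation}
Fix a minimizer $b$, ordered so that $\rho:=r_1=\max_jr_j$. In this section we assume that $\rho>1$.

We have $D_1\ne0$, since otherwise replacing $b_1$ by $0$ would preserve $\Lambda=0$ and lower the cost. For $k\ge2$, define
\[
 x_k=\frac{b_k}{b_1},\qquad v_k=\frac{\beta_k}{D_1},\qquad
 w_k=(1-x_k)v_k,\qquad \omega_k=\rho(1-w_k).
\]

\begin{lem}[First variation]\label{lem:first}
The numbers $\omega_k$ are real, and $\omega_k=r_k\varphi'(r_k)$, except when $\varphi=\psi$ and $r_k=1$. In that case $1/3\le\omega_k\le1$. In all cases $w_k\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:pair}, $b_kD_k=b_1D_1-(b_1-b_k)\beta_k$, and so
\[
 \frac{b_kD_k}{b_1D_1}=1-w_k=\frac{\omega_k}\rho .
\]
If $b_k=0$, this gives $\omega_k=0$. Otherwise replace $b_k$ by $b_k\e^h$, with $h\in\mathbb C$ small, and solve $\Lambda=0$ for the first coordinate. The solution is $b_1(1-\omega_kh/\rho+O(|h|^2))$. Since $\varphi(r)=r$ near $\rho$, minimality gives
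\[
 \varphi(r_k\e^{\Ree h})-\varphi(r_k)-\Ree(\omega_kh)+O(|h|^2)\ge0.
\]
Taking $h$ imaginary shows that $\omega_k$ is real. Taking $h$ real shows that $\omega_k/r_k$ lies between the left and right derivatives of $\varphi$ at $r_k$. Finally, $\omega_k\le1$ if $r_k\le1$, and $\omega_k=r_k$ if $r_k>1$. Thus $\omega_k\le\rho$, which means $w_k\ge0$.
\end{proof}

When $b_k=b_1$, the first variation does not determine $v_k$, and we need the second.

\begin{lem}[Second variation]\label{lem:second}
If $b_k=b_1$, then $|v_k-\tfrac12|\le\tfrac12$.
\end{lem}

\begin{proof}
Replace $b_1$ and $b_k$ by $b_1(1+\xi)$ and $b_1(1+\xi')$. By \eqref{eq:pair}, $D_k=D_1$ and $\gamma_kb_1=(1-v_k)D_1$. The new value of $\Lambda$ is therefore
\[
 b_1D_1\bigl(\xi+\xi'+2\nu\xi\xi'\bigr),\qquad \nu=\frac{1-v_k}2 .
\]
It vanishes for $\xi=h/(1-\nu h)$ and $\xi'=-h/(1+\nu h)$. The expansion $|1+\xi|=1+\Ree\xi+\frac12(\Imm\xi)^2+O(|\xi|^3)$ gives
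\begin{align*}
 |1+\xi|+|1+\xi'|
 &=2+\Ree(2\nu h^2)+(\Imm h)^2+O(|h|^3)\\
 &=2+\tfrac12|h|^2+\Ree\bigl((\tfrac12-v_k)h^2\bigr)+O(|h|^3).
\end{align*}
By minimality this is at least $2$ for all small $h\in\mathbb C$, which proves the claim.
\end{proof}

Put $\tau_k=(\rho-\omega_k)/(\rho-r_k)$ if $r_k<\rho$, and $\tau_k=1$ if $r_k=\rho$. In both cases
\begin{equation}\label{eq:w}
 \rho w_k=\rho-\omega_k=\tau_k(\rho-r_k).
\end{equation}

\begin{prop}[Scalar alternative]\label{prop:alternative}
At least one of the following inequalities holds:
\begin{align}
 \sum_{k=2}^m\frac{(\rho-\omega_k)(1-r_k)}{\rho+r_k}&\le\rho-1,\label{eq:right}\\
 \sum_{k=2}^m\tau_k(r_k-1)&\ge\rho+1.\label{eq:left}
\end{align}
\end{prop}

\begin{proof}
Write $\Delta[s,t]$ for the closed disk whose diameter is the real interval $[s,t]$. We claim that
\begin{equation}\label{eq:disk}
 x_kv_k\in\Delta\Bigl[-\frac{w_kr_k}{\rho+r_k},\ \frac{\tau_kr_k}{\rho}\Bigr].
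\end{equation}
If $r_k<\rho$, then $x_kv_k=w_kx_k/(1-x_k)$. The map $x\mapsto x/(1-x)$ sends the disk $|x|\le r_k/\rho$ onto $\Delta[-r_k/(\rho+r_k),\,r_k/(\rho-r_k)]$. Since $w_k\ge0$, the claim follows from \eqref{eq:w}. If $r_k=\rho$, then $w_k=0$ and the disk in \eqref{eq:disk} is $\Delta[0,1]$. Either $x_k\ne1$, in which case $v_k=0$, or $x_k=1$ and Lemma~\ref{lem:second} applies.

Set $u=1-\sum_kx_kv_k$ and $K=2+\sum_kw_k>0$. Adding the disks in \eqref{eq:disk}, we find that $u\in\Delta[u_-,u_+]$, where
\[
 u_-=1-\sum_k\frac{\tau_kr_k}\rho,\qquad
 u_+=1+\sum_k\frac{w_kr_k}{\rho+r_k}.
\]
Since $\Lambda=0$, we have $A_1=-b_1D_1$. Dividing \eqref{eq:interior} by $D_1$ gives
\[
 0=1+b_1+\sum_k(1-b_k)v_k=(K-u)+b_1u .
\]
Hence $|K-u|=\rho|u|$. Thus $u$ lies on the Apollonius circle bounding
\[
 \Delta\Bigl[-\frac K{\rho-1},\ \frac K{\rho+1}\Bigr],
\]
and $\Delta[u_-,u_+]$ is not contained in the interior of this disk. Both disks have real centers. It follows that
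\[
 (\rho+1)u_+\ge K\qquad\text{or}\qquad-(\rho-1)u_-\ge K.
\]
By \eqref{eq:w},
\[
 w_k-\frac{(\rho+1)w_kr_k}{\rho+r_k}=\frac{(\rho-\omega_k)(1-r_k)}{\rho+r_k},
 \qquad
 \frac{(\rho-1)\tau_kr_k}\rho-w_k=\tau_k(r_k-1).
\]
The two possibilities are therefore \eqref{eq:right} and \eqref{eq:left}.
\end{proof}

\section{The scalar inequalities}\label{sec:scalar}

\begin{prop}[Zero-free regions]\label{prop:zerofree}
If $b\in\mathbb C^m$ and $\Lambda(b)=0$, then $\sum_j\psi(r_j)\ge m$ and $\sum_jr_j>m-2$.
\end{prop}

\begin{proof}
It suffices to prove each inequality at a minimizer of the corresponding cost. If $\rho\le1$, then all $r_j=1$ by Lemma~\ref{lem:polydisk}, and we are done. Assume that $\rho>1$, and put
\[
 y=\rho-1,\qquad \kappa=\frac{\rho-1}{\rho+1},\qquad g_k=1-\varphi(r_k).
\]
Let $t_k$ denote the $k$th summand in \eqref{eq:right}. All sums over $k$ run from $2$ to $m$. The minimal cost is $m+y-\sum_kg_k$, so $\sum_kg_k\ge y$ by \eqref{eq:budget}.

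We first exclude \eqref{eq:left} by showing that
\begin{equation}\label{eq:noleft}
 \tau_k(r_k-1)\le-g_k .
\end{equation}
If $r_k=1$, both sides vanish. If $r_k>1$ or $\varphi$ is the identity, then $\tau_k=1$ and equality holds. In the remaining case $\varphi=\psi$ and $r=r_k<1$, so that
\begin{equation}\label{eq:inner}
 g_k=\frac{1-r}{1+2r},\qquad \omega_k=\frac{3r}{(1+2r)^2}.
\end{equation}
Then $(\rho-\omega_k)(1+2r)\ge\rho+2r-3r=\rho-r$, which gives \eqref{eq:noleft}. The left-hand side of \eqref{eq:left} is consequently negative. Proposition~\ref{prop:alternative} now gives
\begin{equation}\label{eq:sumt}
 \sum_kt_k\le y.
\end{equation}
The function $(\rho-r)/(\rho+r)$ is strictly decreasing in $r$ and equals $\kappa$ at $r=1$. Hence
\begin{equation}\label{eq:tangent}
 \frac{(\rho-r)(1-r)}{\rho+r}\ge\kappa(1-r)\qquad(r\ge0),
\end{equation}
with equality only at $r=1$.

\smallskip
Suppose that $\varphi$ is the identity. Some $r_k$ is less than one, since $\sum_kg_k>0$. By \eqref{eq:sumt} and \eqref{eq:tangent}, $\kappa\sum_kg_k<y$, that is, $\sum_kg_k<y+2$. The minimal cost therefore exceeds $m-2$.

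\smallskip
Suppose now that $\varphi=\psi$. We claim that
\begin{equation}\label{eq:termwise}
 t_k\ge\kappa g_k+(1-\kappa)\min\{g_k^+,y\},
\end{equation}
where $g_k^+=\max\{g_k,0\}$. For $r_k=1$ both sides vanish, and for $r_k>1$ this is \eqref{eq:tangent}. For $r=r_k<1$, the formulas \eqref{eq:inner} give
\[
 (\rho-\omega_k)(1+2r)=\rho+r+2r(y-g_k),
\]
and therefore
\[
 t_k=g_k+\frac{2rg_k}{\rho+r}\,(y-g_k).
\]
If $g_k\le y$, then $t_k\ge g_k$, which is \eqref{eq:termwise}. If $g_k>y$, we use
\[
 \frac{2rg_k}{\rho+r}\le\frac{2r}{\rho+r}\le\frac2{\rho+1}=1-\kappa
\]
to obtain $t_k\ge g_k-(1-\kappa)(g_k-y)$. This is again \eqref{eq:termwise}.

Since $\sum_kg_k^+\ge y$, we have $\sum_k\min\{g_k^+,y\}\ge y$. Summing \eqref{eq:termwise} and using \eqref{eq:sumt}, we get
\[
 y\ge\kappa\sum_kg_k+(1-\kappa)y.
\]
Thus $\sum_kg_k\le y$, and the minimal cost is at least $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
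We may assume $p'(a)\ne0$. Then $\Lambda(b)=0$ by \eqref{eq:origin}, and Proposition~\ref{prop:zerofree} gives \eqref{eq:main1} and \eqref{eq:main2}.
\end{proof}

\section{Lower bounds and H\"older duality}\label{sec:quantitative}

\subsection{Distinct values}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Let $U$ be the open disk with center $a$ and radius $(1-\theta)d$. On its closure,
\[
 |p'(z)|\ge|p'(a)|\Bigl(1-\frac{|z-a|}d\Bigr)^m>0.
\]
Hence any path in $\overline U$ from $a$ to $\partial U$ has an image under $p$ of length at least
\[
 L:=|p'(a)|\int_0^{(1-\theta)d}\Bigl(1-\frac sd\Bigr)^m\dd s
 =\frac{d\,|p'(a)|}n(1-\theta^n).
\]
Suppose that $|p(c)-p(a)|<L$. Lift the segment from $p(a)$ to $p(c)$ through $p$, starting at $a$. The lift cannot reach $\partial U$, so it exists along the whole segment. It ends at a point $a'\in U$ with $p(a')=p(c)$. For every $j$,
\begin{equation}\label{eq:moved}
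 |\zeta_j-a'|>|\zeta_j-a|-(1-\theta)d\ge\theta|\zeta_j-a|.
\end{equation}

If $a'=c$, then \eqref{eq:moved} says that all $r_j>\theta$, which contradicts either hypothesis. If $a'\ne c$, put $r_j'=|\zeta_j-c|/|\zeta_j-a'|$. Then $r_j'\le r_j/\theta$, with strict inequality unless $r_j=0$. The first hypothesis gives $\sum_j\psi(r_j')<n-1$, and the second gives $\sum_jr_j'\le n-3$. Each contradicts Theorem~\ref{thm:main} for the pair $a',c$.
\end{proof}

\subsection{The rearrangement inequality}

For Theorem~\ref{thm:rearr} we need a lower bound that does not involve the smallest critical distance.

\begin{lem}[Lower bound for $\Lambda$]\label{lem:lower}
Let $\eta>0$ and suppose that $\sum_jr_j\le m-2-\eta$. Then
\[
 1\le2n|\Lambda(b)|\Bigl(1+\frac{\max_jr_j}\eta\Bigr).
\]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:zerofree}, the affine function $z\mapsto A_j+zD_j$ has no zero in $|z|\le r_j+\eta$. Thus $|A_j|\ge(r_j+\eta)|D_j|$, and
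\[
 |\Lambda|\ge|A_j|-r_j|D_j|\ge\frac\eta{r_j+\eta}|A_j|.
\]
Identity \eqref{eq:boundary} now gives
\[
 1\le|\Lambda|\Bigl(1+\sum_j(1+r_j)\Bigl(1+\frac{r_j}\eta\Bigr)\Bigr).
\]
The lemma follows because $1+\sum_j(1+r_j)\le2n$.
\end{proof}

We also use the theorem of Pereira \cite{Per03} and Malamud \cite{Mal05}, in the form given in \cite[Proposition~2.1]{An26}. There are numbers $\pi_{ji}\ge0$ such that
\begin{equation}\label{eq:coupling}
 \sum_{i=1}^n\pi_{ji}=1,\qquad
 \sum_{j=1}^m\pi_{ji}=\frac mn,\qquad
 \zeta_j=\sum_{i=1}^n\pi_{ji}z_i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rearr}]
Since $a$ is simple, the zeros do not all equal $c$, and so $M>0$. This settles $n\le3$. Let $n\ge4$, put $\theta=1-3/n$, and suppose that $M\le\theta$.

By \eqref{eq:coupling}, the numbers $\pi_{ji}/m$ form a probability distribution on pairs $(j,i)$ with uniform marginals. The triangle inequality and the Hardy--Littlewood rearrangement inequality give
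\[
 \frac1m\sum_jr_j\le\sum_{j,i}\frac{\pi_{ji}}m\,\frac{|z_i-c|}{|a-\zeta_j|}\le M\le\theta .
\]
Since $m\theta=m-2-\theta$, Lemma~\ref{lem:lower} applies with $\eta=\theta$. Put $s_i=R_iQ_i$ for $1\le i\le m$. By \eqref{eq:coupling}, $\max_jr_j\le s_1$. Number the zeros so that $z_n=a$. Then \eqref{eq:origin} gives
\[
 n|\Lambda(b)|=\frac{\prod_{i=1}^m|c-z_i|}{\prod_{j=1}^m|a-\zeta_j|}\le\prod_{i=1}^ms_i .
\]
Consequently,
\begin{equation}\label{eq:final}
 1\le2\Bigl(1+\frac{s_1}\theta\Bigr)\prod_{i=1}^ms_i .
\end{equation}

For $1\le i\le m$ and $(i-1)/n<t\le i/n$, we have $\lceil mt\rceil\le i$, so the integrand in \eqref{eq:rearr} is at least $s_i$. Hence $\sum_is_i\le n\theta$. Apply the arithmetic--geometric mean inequality first to $s_1,\ldots,s_m$, and then to the $n$ numbers $s_1/2,s_1/2,s_2,\ldots,s_m$. This yields
\[
 \prod_is_i\le\Bigl(\frac{n\theta}m\Bigr)^m\le\e\,\theta^m,
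 \qquad
 s_1\prod_is_i\le4\theta^n .
\]
Finally,
\[
 -m\log\theta\ge(n-1)\Bigl(\frac3n+\frac9{2n^2}\Bigr)=3+\frac{3(n-3)}{2n^2}>3.
\]
The right-hand side of \eqref{eq:final} is therefore at most
\[
 2(\e+4)\theta^m<2(\e+4)\e^{-3}<\frac{14}{20},
\]
a contradiction.
\end{proof}

\section{Equality and sharpness}\label{sec:sharp}

\begin{prop}[Sharpness]\label{prop:sharp}\leavevmode
\begin{enumerate}
\item[(i)] In every degree, equality occurs in \eqref{eq:main1}, and also in Theorem~\ref{thm:value} for every $\theta$.
\item[(ii)] Let $n\ge3$, and let $\chi$ be a function on $[0,\infty)$ with $\chi(r)=r$ for $r\ge1$. If \eqref{eq:main1} always holds in degree $n$ with $\chi$ in place of $\psi$, then $\chi\ge\psi$.
\item[(iii)] The infimum of $\sum_jr_j$ in Theorem~\ref{thm:main} is $n-3+o(1)$ as $n\to\infty$.
\item[(iv)] For $0<\alpha<1$, the infimum of $\frac1{n-1}\sum_jr_j^\alpha$ tends to zero as $n\to\infty$.
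\end{enumerate}
\end{prop}

\begin{proof}
Take $p(z)=z^n$. If $a$ and $c$ are distinct $n$th roots of unity, then all $r_j=1$, and equality holds in \eqref{eq:main1}. If $a=1$ and $c=\theta$, then all $r_j=\theta$, and equality holds in Theorem~\ref{thm:value}. This proves (i). The polynomial $(z-c)^{n-1}(z-a)$ has ratios $n-1,0,\ldots,0$. It is a second equality case of \eqref{eq:main1}, and it proves (iv).

For (ii), fix $0\le r<1$, and take $b_2=r$ and $b_3=\cdots=b_m=1+\varepsilon$. At $\varepsilon=0$,
\[
 6\Lambda=2+r+(1+2r)b_1 .
\]
For small $\varepsilon>0$, the equation $\Lambda=0$ therefore has a solution $b_1$ close to $-(2+r)/(1+2r)<-1$. By Section~\ref{sec:notation}, this configuration comes from a polynomial of degree $n$ with $p(a)=p(c)$. Letting $\varepsilon\downarrow0$ gives
\[
 \chi(r)\ge2-\frac{2+r}{1+2r}=\psi(r).
\]

For (iii), fix $0<r<1$, and take $b_2=\cdots=b_m=r$ and $b_1=-A_1/D_1$. By \eqref{eq:diagonal},
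\[
 r_1+1=n\,\frac{\sum_{i=0}^{m-1}r^i}{\sum_{i=0}^{m-1}(i+1)r^i}=n(1-r)+o(1)
 \qquad(n\to\infty).
\]
Hence $\sum_jr_j=n-1-2r+o(1)$. Since $r$ may be taken arbitrarily close to one, (iii) follows from \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Suppose that $1/\lambda+1/\mu\le1$, and choose $c$ attaining $S_\mu$. The two step functions in \eqref{eq:rearr} have norms $S_\mu$ in $L^\mu[0,1]$ and $T_\lambda$ in $L^\lambda[0,1]$. H\"older's inequality gives $S_\mu T_\lambda\ge M>1-3/n$. For $z^n-1$ we have $S_\mu T_\lambda\le1$, so the infimum tends to one.

Suppose instead that $1/\lambda+1/\mu>1$, so that $\mu<\infty$. Take $p(z)=z^{n-1}(z-1)$ and $a=1$. The reciprocal critical distances are $n,1,\ldots,1$, and
\[
 S_\mu T_\lambda\le n^{-1/\mu}\bigl(n(n-1)^{-1/\lambda}+1\bigr)\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
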